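# Max Min Feedback Vertex Set by coin flips and cycle rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampis, Melissinos and Vasilakis proved that a minimal feedback vertex set of size at least $k$ can be found, if one exists, in time $9.34^k n^{O(1)}$. We replace their two-stage branching algorithm by a greedy algorithm and one counting lemma. Flip a coin for each vertex, and grow a maximal induced forest in a degeneracy order, heads first. This succeeds with probability at least $8^{-k}$, and standard derandomization gives time $8^{k+o(k)}n^{O(1)}$. We also give short proofs of their other two main results: the $\mathrm{tw}^{O(\mathrm{tw})}n^{O(1)}$ algorithm and the conditional lower bound for the vertex cover number.

## 1. Introduction

Graphs are finite and simple. A *feedback vertex set* (fvs) of $G$ is a vertex set $S$ such that $G-S$ is a forest. Let $\mathrm{opt}(G)$ be the largest size of an inclusion-minimal fvs. **Max Min FVS** asks, given an $n$-vertex graph $G$ and an integer $k\ge1$, whether $\mathrm{opt}(G)\ge k$. We write tw for treewidth, vc for the vertex cover number, and $[m]=\{1,\dots,m\}$.

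### Previous results

Dublois et al. [3] gave a kernel with $O(k^3)$ vertices. Gaikwad et al. [2] gave a $\mathrm{vc}^{O(\mathrm{vc})}n^{O(1)}$ algorithm and claimed a $10^kn^{O(1)}$ algorithm. Lampis, Melissinos and Vasilakis [1] found a flaw in the latter and proved three main results.

- **(A)** Max Min FVS can be solved deterministically in time $9.34^kn^{O(1)}$.
- **(B)** Given a tree decomposition of width tw, it can be solved in time $\mathrm{tw}^{O(\mathrm{tw})}n^{O(1)}$.
- **(C)** It has no $\mathrm{vc}^{o(\mathrm{vc})}n^{O(1)}$ algorithm unless $N$-variable 3-SAT can be solved in time $2^{o(N)}$, contrary to the Exponential Time Hypothesis (ETH).

I know of no later improvement or simplification of these results.

### What is new

We reprove all three at full strength, using no lemma of [1]. The main contribution is the proof of (A), which also improves the running time.

**Theorem 1.** *There is a randomized polynomial-time algorithm that always outputs a minimal fvs of $G$ and, for every integer $1\le k\le \mathrm{opt}(G)$, outputs one of size at least $k$ with probability at least $8^{-k}$. Moreover, Max Min FVS can be solved deterministically in time $8^k k^{O(\log k)}n^{O(1)}$, and hence in time $9.34^kn^{O(1)}$.*

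The proof of (A) in [1] uses an annotated problem, four reduction rules, two branching procedures and a four-term measure of progress. None of these is needed here. The randomized statement is proved from first principles, and textbook universal sets remove the coin flips.

**Theorem 2.** *Given $G$ and a tree decomposition of width $w$, one can compute $\mathrm{opt}(G)$ in time $(w+1)^{O(w)}n^{O(1)}$.*

The dynamic program of [1] colours vertices to promise future connections, and must verify that these promises produce private cycles. We first reformulate the problem so that minimality disappears. A routine dynamic program then suffices.

For the last theorem, a *ternary constraint system* with $g$ variables and $q$ values is a set of *forbidden triples*
$$((i_1,a_1),(i_2,a_2),(i_3,a_3))\in([g]\times[q])^3 .$$
A *solution* is a map $f:[g]\to[q]$ such that every forbidden triple has an index $p$ with $f(i_p)\ne a_p$.

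**Theorem 3.** *In time polynomial in $g+q$, a ternary constraint system can be transformed into an equivalent instance of Max Min FVS with $\mathrm{vc}\le 6(g+q)$. Consequently, a $\mathrm{vc}^{o(\mathrm{vc})}n^{O(1)}$ or $\mathrm{tw}^{o(\mathrm{tw})}n^{O(1)}$ algorithm for Max Min FVS would solve $N$-variable 3-SAT in time $2^{o(N)}$, and $\ell\times\ell$ Clique in time $2^{o(\ell\log\ell)}$.*

Here $\ell\times\ell$ Clique [10] asks whether a graph on $[\ell]\times[\ell]$ has a clique with one vertex in each row.

Our reduction keeps the central idea of [1]: a variable chooses a value by joining its tree, and private cycles test the constraints. One gadget replaces both their forcing gadget and their auxiliary choice vertices. The analysis of the budget becomes a count of three vertices per gadget.

Refutations of ETH were announced in 2026 (see [11, 12]), and we do not use them. If they stand, (C) is no longer evidence of hardness. This is why Theorem 3 is stated as a reduction and includes $\ell\times\ell$ Clique, for which I know of no $2^{o(\ell\log\ell)}$ algorithm.

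**Other sources of ideas.** Separating a small certificate from a solution by coin flips is the random separation method of Cai, Chan and Chan [6], in the "indirect certificate" form of Cai [7]. The vertex order is the smallest-last order of Matula and Beck [8]. Comparing consecutive prefixes of a graph is familiar from iterative compression [9].

## 2. Cycle rank

The *cycle rank* of a graph $H$ with $c(H)$ components is
$$r(H)=|E(H)|-|V(H)|+c(H).$$
It is nonnegative, and it is zero exactly for forests. Suppose that the neighbours of a vertex $u$ lie in exactly $j$ components of $H-u$. Then $c(H-u)=c(H)-1+j$, so
$$r(H)-r(H-u)=\deg_H(u)-j. \tag{1}$$
In particular, deleting a vertex of degree at most 2 lowers $r$ by at most 1, and by exactly 1 if the vertex lies on a cycle. A *branch vertex* of $H$ is a vertex of degree at least 3 in $H$.

An fvs $S$ is minimal if and only if every $s\in S$ has a *private cycle*, that is, a cycle that meets $S$ exactly in $s$. Whenever $S$ is a minimal fvs, we fix a private cycle $C_s$ for each $s\in S$. For $B\subseteq S$ we define the subgraph (not necessarily induced)
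$$K_B=\bigcup_{s\in B}C_s .$$

**Lemma 4.**

*(a) If $K$ is a subgraph of $G$ and $S$ is an fvs of $G$ containing no branch vertex of $K$, then $|S|\ge r(K)$.*

*(b) If $S$ is a minimal fvs and $B\subseteq S$, then $S$ contains no branch vertex of $K_B$, and $r(K_B)=|B|$.*

*Proof.* (a) Delete the vertices of $S\cap V(K)$ from $K$ one at a time. Each deletion lowers $r$ by at most 1, and a forest remains.

(b) We have $S\cap V(K_B)=B$. Each $s\in B$ lies on $C_s$ and on no other chosen cycle, so it has degree 2 in $K_B$. Delete the vertices of $B$ one at a time. The cycle $C_s$ is intact until $s$ is deleted, so each deletion lowers $r$ by exactly 1. Again a forest remains. ∎

## 3. Solution size: proof of Theorem 1

By Lemma 4, it suffices to find a maximal induced forest that contains the branch vertices of a union of $k$ private cycles. There are fewer than $2k$ such vertices. A random set that contains them and avoids some fvs induces a forest, which we can extend greedily.

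The obstacle is that the fvs to be avoided may be much larger than $k$. For example, the minimal feedback vertex sets of $K_{2,m}$ have sizes $1$ and $m-1$ only. The next lemma overcomes this. In the first prefix of a degeneracy order that has a solution, any excess in the size of the solution is offset by a saving in branch vertices.

**Lemma 5.** *Let $v$ be a vertex of minimum degree in a graph $H$, and suppose that $\mathrm{opt}(H-v)<k\le\mathrm{opt}(H)$. Then $H$ has an fvs $S$ and a subgraph $K$ with $r(K)=k$ whose set $A$ of branch vertices satisfies*
$$A\cap S=\varnothing\qquad\text{and}\qquad |A|+|S|<3k .$$

*Proof.* Let $S$ be a minimal fvs of $H$ with $|S|\ge k$. The set $S\setminus\{v\}$ contains a minimal fvs $S_0$ of $H-v$, and $|S_0|\le k-1$ by hypothesis. Put $D=S\setminus S_0$ and $d=|D|\ge1$. Then
$$|S|\le k-1+d. \tag{2}$$

The graph $K_D$ avoids $S_0$, so all its cycles pass through $v$. Since $r(K_D)=d\ge1$, equation (1) gives
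$$\deg_{K_D}(v)\ge d+1. \tag{3}$$

The forest $H-v-S_0$ is nonempty, because $H-v$ is nonempty and $S_0$ is minimal. It therefore has a vertex of degree at most 1. That vertex has degree at most $|S_0|+2\le k+1$ in $H$. As $v$ has minimum degree in $H$, (3) implies $d\le k$.

We can therefore choose $B$ with $D\subseteq B\subseteq S$ and $|B|=k$. Let $K=K_B$, and let $A$ be its set of branch vertices. By Lemma 4(b), $r(K)=k$ and $A\cap S=\varnothing$. Moreover,
$$\sum_{u\in V(K)}(\deg_K(u)-2)=2|E(K)|-2|V(K)|=2k-2c(K)\le 2k-2 .$$
Every term is nonnegative, since $K$ is a union of cycles. The term of $v$ is at least $d-1$ by (3), and every vertex of $A\setminus\{v\}$ contributes at least 1. Hence
$$|A|\le 1+(2k-2)-(d-1)=2k-d .$$
Adding (2) gives $|A|+|S|\le 3k-1$. ∎

**The algorithm.** Order the vertices as $v_1,\dots,v_n$ so that $v_i$ has minimum degree in $G_i=G[\{v_1,\dots,v_i\}]$. To do so, repeatedly delete a vertex of minimum degree, numbering from $n$ down to $1$. For $Y\subseteq V(G)$, define the following procedure.

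> **Greedy$(Y)$.** Start with $F=\varnothing$. Scan the vertices of $Y$ by increasing index, and then all the other vertices. Add a scanned vertex $u$ to $F$ whenever $G[F\cup\{u\}]$ is a forest. Output $V(G)\setminus F$.

The output is always a minimal fvs, because the cycle that caused a vertex to be rejected is a private cycle for it.

**Analysis.** Suppose $1\le k\le\mathrm{opt}(G)$. Take the least $i$ with $\mathrm{opt}(G_i)\ge k$, and apply Lemma 5 to $H=G_i$ and $v=v_i$ to obtain $S$, $K$ and $A$. Call $Y$ *good* if $Y\cap(A\cup S)=A$.

Let $Y$ be good. Then $Y\cap V(G_i)$ avoids the fvs $S$ of $G_i$, so it induces a forest. These vertices are scanned first, so all of them are accepted, including all of $A$. The output is thus an fvs of $G$ that contains no branch vertex of $K$. By Lemma 4(a), it has at least $r(K)=k$ vertices.

A uniformly random $Y$ is good with probability $2^{-|A|-|S|}\ge 8^{-k}$. This proves the randomized statement.

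**Derandomization.** We use the following standard result.

> **Universal sets** (Naor, Schulman and Srinivasan [4]; see also [5, Chapter 5]). For $1\le t\le n$, one can construct deterministically, in time $2^t t^{O(\log t)}n^{O(1)}$, a family $\mathcal U$ of subsets of $[n]$ with the following property. Whenever $A\subseteq T\subseteq[n]$ and $|T|\le t$, some $Y\in\mathcal U$ satisfies $Y\cap T=A$.

Take $t=\min(3k,n)$, run Greedy$(Y)$ for every $Y\in\mathcal U$, and accept if some output has size at least $k$. Every output is a minimal fvs, so acceptance is always correct. If $\mathrm{opt}(G)\ge k$, then $\mathcal U$ contains a good set, and we accept. The running time is $8^kk^{O(\log k)}n^{O(1)}$. ∎

## 4. Treewidth: proof of Theorem 2

A *pair* of a graph $H$ is a tuple $(F,K)$ in which $F\subseteq V(H)$ induces a forest in $H$, and $K$ is a spanning subgraph of $H$ whose branch vertices all lie in $F$. We claim that
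$$\mathrm{opt}(G)=\max\{\,r(K):(F,K)\text{ is a pair of }G\,\}. \tag{4}$$
Given a pair, $V(G)\setminus F$ contains a minimal fvs, which has size at least $r(K)$ by Lemma 4(a). Conversely, given a minimal fvs $S$, take $F=V(G)\setminus S$, and let $K$ be $K_S$ padded with isolated vertices. By Lemma 4(b), this is a pair with $r(K)=|S|$. This proves (4).

**Gluing.** Let $H_1,H_2$ be edge-disjoint graphs whose vertex sets meet exactly in $X$. Let $P_j$ be the partition of $X$ given by the components of $H_j$. The components of $H_1\cup H_2$ partition $X$ as $P_1\vee P_2$, the finest common coarsening. Components that miss $X$ are unaffected. Counting edges, vertices and components gives
$$r(H_1\cup H_2)=r(H_1)+r(H_2)+\gamma(P_1,P_2), \tag{5}$$
where $\gamma(P_1,P_2)=|X|-|P_1|-|P_2|+|P_1\vee P_2|$ and $|P|$ is the number of blocks of $P$.

**The tables.** In polynomial time, convert the decomposition into a nice one of the same width with introduce-edge nodes [5, Chapter 7]. Each node has a bag $X$ and a graph $H$, consisting of the vertices and edges introduced in its subtree. At the root, $H=G$. The *signature* of a pair $(F,K)$ of $H$ consists of:

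- the set $F\cap X$ and its partition $P$ by the components of $H[F]$;
- the partition $Q$ of $X$ by the components of $K$;
- the degrees $\deg_K(u)\in\{0,1,2\}$ for $u\in X\setminus F$.

There are at most $4^{w+1}(w+1)^{2(w+1)}$ signatures. For each signature that occurs, we compute the maximum of $r(K)$ bottom-up.

- **Leaf.** The graph is empty, and its only pair has rank 0.
- **Introduce vertex.** The new vertex is isolated and may be put inside or outside $F$. Extend the signature accordingly. The rank is unchanged.
- **Forget vertex.** The pairs are unchanged. Restrict their signatures to the smaller bag.
- **Join.** Here $H=H_1\cup H_2$ as above. Every pair of $H$ is the union of pairs $(F_1,K_1)$ of $H_1$ and $(F_2,K_2)$ of $H_2$ with $F_1\cap X=F_2\cap X$. Conversely, such a union $(F,K)$ is a pair exactly when the two degrees sum to at most 2 at each vertex of $X\setminus F$, and $\gamma(P_1,P_2)=0$. Indeed, by (5) applied to $H_1[F_1]$ and $H_2[F_2]$, which meet in $F\cap X$, the last condition says that $H[F]$ is a forest. The union has the summed degrees, the partitions $P_1\vee P_2$ and $Q_1\vee Q_2$, and rank $r(K_1)+r(K_2)+\gamma(Q_1,Q_2)$.
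- **Introduce edge $e$.** This is a join with the graph $(X,\{e\})$, whose at most $2^{w+2}$ pairs can be listed directly.

In each case, feasibility, the new signature and the added rank depend only on the old signatures and the local choice. So it suffices to keep the maximum rank for each signature. Each node takes time polynomial in the number of signatures. By (4), the largest entry at the root is $\mathrm{opt}(G)$. ∎

## 5. The lower bound: proof of Theorem 3

First, also forbid every triple in which $i_1=i_2=i_3$ and $a_1,a_2,a_3$ are not all equal. This does not change the set of solutions.

**Construction.** For each *layer* $p\in[3]$, create *variable vertices* $x_{p,i}$ for $i\in[g]$ and *value vertices* $y_{p,a}$ for $a\in[q]$. Let $Z$ be the set of these $3(g+q)$ vertices, and put $t=3|Z|$. Add:

- for each $z\in Z$, a *mate* $z'$, and $t+1$ *guards* adjacent to $z$ and $z'$;
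- for each $p,i,a$, a *selector* $m_{p,i,a}$ adjacent to $x_{p,i}$, $x'_{p,i}$ and $y_{p,a}$;
- for each forbidden triple, a *test* adjacent, for every $p\in[3]$, to $x_{p,i_p}$ and to all $y_{p,a}$ with $a\ne a_p$.

There are no other edges. Call this graph $G$. The vertices of $Z$ and their mates form a vertex cover of size $6(g+q)$.

Set $k=|V(G)|-t$. Minimal feedback vertex sets are the complements of maximal induced forests. So the instance $(G,k)$ asks for a maximal induced forest with at most $t$ vertices.

The neighbourhoods of the mates consist of guards and selectors, and they are pairwise disjoint. Call a vertex set *regular* if it consists of $z$, $z'$ and exactly one neighbour $w_z$ of $z'$, for each $z\in Z$. A regular set has exactly $t$ vertices.

**Step 1. Every maximal induced forest $F$ with $|F|\le t$ is regular.**

For each $z\in Z$, some guard of $z$ lies outside $F$. By maximality, adding it closes a cycle, so $G[F]$ contains a path from $z$ to $z'$. Thus $F$ contains $z$, $z'$ and a neighbour of $z'$. Over all $z$, these are already $t$ distinct vertices.

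**Step 2. A regular set $F$ induces a forest, and this forest is maximal if and only if**
$$\text{for every forbidden triple, } m_{p,i_p,a}\in F\text{ for some }p\text{ and some }a\ne a_p. \tag{6}$$

The graph $G[F]$ consists of the disjoint paths $z\,w_z\,z'$ and, for each selector $m_{p,i,a}\in F$, one further edge from the path of $x_{p,i}$ to $y_{p,a}$. Each variable path has at most one such edge. Hence $G[F]$ is a forest, and each of its components lies in one layer and contains at most one value vertex.

A guard or selector outside $F$ is adjacent to both ends of one of the paths, so adding it closes a cycle. A test has only one variable neighbour in each layer. Two of its neighbours are therefore connected in $G[F]$ exactly when they are $x_{p,i_p}$ and $y_{p,a}$ with $a\neq a_p$ and $m_{p,i_p,a}\in F$. So every test closes a cycle if and only if (6) holds.

**Equivalence.** Given a solution $f$, form a regular set using the selectors $m_{p,i,f(i)}$ and one guard of each value vertex. It satisfies (6), so it is a maximal induced forest with $t$ vertices.

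Conversely, let $F$ be a maximal induced forest with $|F|\le t$. It is regular and satisfies (6). Define $f_p(i)=a$ if $m_{p,i,a}\in F$, and $f_p(i)=1$ if there is no such $a$. By (6), every forbidden triple has an index $p$ with $f_p(i_p)\ne a_p$. The triples added at the start force $f_1=f_2=f_3$, and this common map is a solution.

**Consequences.** Since $\mathrm{tw}\le\mathrm{vc}$, either algorithm in the theorem would solve ternary constraint systems in time $2^{o((g+q)\log(g+q))}$.

For 3-SAT with $N\ge4$ variables, let $b=\lfloor\frac12\log_2N\rfloor$. Split the variables into $g=\lceil N/b\rceil$ blocks of size $b$, padding the last block. Identify the assignments of a block with $[q]$, where $q=2^b\le\sqrt N$. Write each clause with exactly three literals, repeating a literal if necessary.

For each clause, let $i_p$ be the block of its $p$-th literal. Forbid every triple $((i_p,a_p))_{p\in[3]}$ in which $a_p$ falsifies the $p$-th literal for all $p$. The solutions are exactly the satisfying assignments. Since $g+q=O(N/\log N)$, the running time is $2^{o(N)}$.

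For $\ell\times\ell$ Clique, take $g=q=\ell$. Forbid $((i,a),(j,a'),(j,a'))$ whenever $i\ne j$ and the vertices $(i,a)$ and $(j,a')$ are nonadjacent. The solutions are exactly the required cliques, and the running time is $2^{o(\ell\log\ell)}$. ∎
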